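\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{CN}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\0}{\mathbf{0}}

\title{From a parity check to counterexamples on dijoins and cube-ideal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a weighted digraph whose lightest dicut has weight $\tau$. Edmonds and Giles conjectured that $\tau$ dijoins can be packed in it, and Schrijver found a counterexample with $\tau=2$. Abdi, Cornu\'ejols and Zlatin proposed a repair: if $\tau\geq 3$, then one dijoin can be removed so that every dicut keeps weight at least $\tau-1$. The repair would imply the $\tau=2$ Conjecture for clutters of dijoins.

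We disprove it for every $\tau\geq 3$, even in planar digraphs. We also show that deciding whether such a dijoin exists is NP-complete for every fixed $\tau\geq 3$. The construction turns a single parity check over $GF(2)$ into a device that acts as an arc of weight one but cannot be used by the removed dijoin.

A second construction disproves a conjecture of Abdi, Cornu\'ejols, Dadush and Dalirrooyfard: cube-ideal sets of arbitrarily large connectivity can have VC dimension below $\frac56$ of the number of coordinates.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{clutter} $\mathcal C$ is a family of subsets of a finite ground set, called \emph{members}, none of which contains another. A set meeting all members is a \emph{cover}. For nonnegative integer weights $w$ on the ground set, $\tau(\mathcal C,w)$ denotes the least weight of a cover. A \emph{packing} is a list of members in which each element $e$ is used at most $w_e$ times, and $\nu(\mathcal C,w)$ denotes the greatest length of such a list. The clutter is \emph{ideal} if $\tau(\mathcal C,w)$ equals the value of the best fractional packing for every $w$. It has the \emph{max-flow min-cut property} if $\tau(\mathcal C,w)=\nu(\mathcal C,w)$ for every $w$.

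A central question is why an ideal clutter can fail to have the max-flow min-cut property. The \emph{$\tau=2$ Conjecture} of Cornu\'ejols, Guenin and Margot~\cite{CGM} puts the blame on covers of size two. It says that if an ideal clutter has $\nu<\tau$ for unit weights, while all its proper minors have $\nu=\tau$, then its covering number is two. It implies the \emph{Replication Conjecture} of Conforti and Cornu\'ejols~\cite{CC}.

\paragraph{Multipartite uniform clutters.}
Let $V_1,\ldots,V_n$ be disjoint finite sets and let $S\subseteq V_1\times\cdots\times V_n$. The clutter $\mult(S)$ has a member $\{x_1,\ldots,x_n\}$ for each $x\in S$. When every $V_i$ has two elements, it is the \emph{cuboid} of $S$~\cite{ACGL}. Abdi and Lee~\cite{AL} determined when $\mult(S)$ is ideal, and when it has the max-flow min-cut property, for vector spaces $S$ over finite fields. They deduced the $\tau=2$ Conjecture for these clutters. In their classification, the only ideal excluded minor for the max-flow min-cut property is the clutter $Q_6=\mult(R_{1,1})$ of the parity check
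\[
R_{1,1}=\{x\in GF(2)^3: x_0+x_1+x_2=0\}.
\]
A single parity check therefore gives an obstruction with covering number two. We show that several of them, weighted unevenly and glued together, give a stronger obstruction at every larger covering number, within one of the main classes of ideal clutters.

\paragraph{Dijoins.}
Let $D=(V,A)$ be a digraph. A \emph{shore} is a nonempty proper subset $U$ of $V$ that no arc enters. The set $\delta^+(U)$ of arcs leaving a shore is a \emph{dicut}, and a \emph{dijoin} is an arc set meeting every dicut. For $w\in\mathbb Z_+^A$, let $\tau(D,w)$ be the least weight of a dicut, or $\infty$ if there is none. The minimal dijoins form an ideal clutter, by the Lucchesi--Younger theorem~\cite{LY}.

Woodall~\cite{Woodall} conjectured that $\tau(D,w)$ dijoins can be packed when $w=\mathbf 1$, and Edmonds and Giles~\cite{EG} conjectured this for all $w$. Schrijver~\cite{Schrijver} refuted the weighted version with an example in which $\tau(D,w)=2$; further examples appear in~\cite{CG}. Woodall's conjecture remains open.

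Write $\chi_J$ for the incidence vector of $J\subseteq A$. Call a dijoin $J$ \emph{removable} from $(D,w)$ if
\[
\chi_J\leq w\qquad\text{and}\qquad \tau(D,w-\chi_J)\geq\tau(D,w)-1 .
\]
Abdi, Cornu\'ejols and Zlatin~\cite{ACZ} proved that a removable dijoin exists whenever $w=\mathbf 1$. For general weights, they proposed the following repair of the Edmonds--Giles conjecture.

\begin{CN}[{\cite[Conjecture 8.12]{ACZ}}]\label{repair}
If $\tau:=\tau(D,w)\geq 3$, then $w=c+c'$ for some $c,c'\in\mathbb Z_+^A$ with $\tau(D,c)=1$ and $\tau(D,c')=\tau-1$.
\end{CN}

The support of such a vector $c$ is a removable dijoin. Applied repeatedly, the conjecture would split every weighted digraph into $\tau-2$ dijoins and one remainder with minimum dicut weight two. It would therefore prove Woodall's conjecture up to a loss of one dijoin. It would also prove the $\tau=2$ Conjecture for clutters of dijoins.

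\paragraph{Our results I.}
Conjecture~\ref{repair} fails for every value of $\tau$ to which it applies.

\begin{theorem}[proved in Section~\ref{sec:forbid}]\label{main}
For every integer $\tau\geq 3$, there is a planar weighted digraph $(D,w)$ on $14\tau+2$ vertices such that $\tau(D,w)=\tau$ and no dijoin is removable. That is, subtracting any dijoin $J$ with $\chi_J\leq w$ leaves a dicut of weight at most $\tau-2$.
\end{theorem}

For $\tau=3$, the weights cannot be split at all into two parts whose minimum dicut weights are positive and add up to $3$. Replacing arcs by parallel copies makes all weights $0$ or $1$. Theorem~\ref{main} is a special case of the next result, which lets us exclude any chosen arcs of weight one from the removed dijoin.

\begin{theorem}[proved in Section~\ref{sec:forbid}]\label{forbid}
Take a weighted digraph $(D,w)$ with $\tau(D,w)=\tau\geq 3$, and a set $F$ of arcs of weight one. One can construct in polynomial time a weighted digraph $(D',w')$, with $14|F|$ more vertices, such that the following statements hold:
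\begin{enumerate}[(1)]
\item $\tau(D',w')=\tau$,
\item $(D',w')$ has a removable dijoin if and only if $(D,w)$ has a removable dijoin disjoint from $F$,
\item if $D$ is planar, then so is $D'$.
\end{enumerate}
\end{theorem}

It follows that no efficiently checkable hypothesis describes exactly when the conclusion of Conjecture~\ref{repair} holds, unless P $=$ NP.

\begin{theorem}[proved in Section~\ref{sec:hard}]\label{hard}
For every fixed $\tau\geq 3$, it is NP-complete to decide whether a weighted digraph with minimum dicut weight $\tau$ has a removable dijoin.
\end{theorem}

Our building block is Schrijver's example. Increasing its weights is a known way to make the Edmonds--Giles conjecture fail for larger $\tau$; see~\cite{ACZ}, and~\cite{HKL} for a matroid analogue. The reweighted example has a removable dijoin, so it does not contradict Conjecture~\ref{repair}. What we use is that it has \emph{exactly one}, and that this restriction can be passed to an arc of another digraph. The closest precedent is Rizzi's construction of indecomposable $r$-graphs from copies of the Petersen graph~\cite{Rizzi}, which answers the corresponding question for perfect matchings.

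\paragraph{Our results II.}
A set $S\subseteq\{0,1\}^n$ is \emph{cube-ideal} if its convex hull is described by $\0\leq x\leq\mathbf 1$ and \emph{generalized set covering inequalities} $\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j)\geq 1$, where $I\cap J=\emptyset$. This happens precisely when $\mult(S)$ is ideal~\cite{ACGL}. The \emph{connectivity} of $S$ is the least number of variables in a valid inequality of this form. A set of coordinates is \emph{shattered} if $S$ projects onto the full hypercube on these coordinates, and the \emph{VC dimension} is the largest size of a shattered set. For a vector space over $GF(2)$, it is the usual dimension.

Let $H$ be the binary entropy function. Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD} showed that a cube-ideal set of connectivity $\lambda\geq3$ has VC dimension at least $H^{-1}(1-H(1/\lambda))\,n$. This ratio tends to $\frac12$ as $\lambda$ grows. They conjectured the bound $(1-2/\lambda)n+1$~\cite[Conjecture 1.7]{ACDD}, and suggested $(1-H(1/\lambda))n$ as an intermediate target. Both bounds are false, because the ratio need not tend to $1$.

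\begin{theorem}[proved in Section~\ref{sec:vc}]\label{vc}
For all integers $m\geq 100$ and $t\geq 1$, there is a cube-ideal set $S\subseteq\{0,1\}^n$, where $n=6mt$, with connectivity $5m$ and VC dimension $(5m-1)t<\frac56 n$.
\end{theorem}

\paragraph{Summary and organization of the paper.}
Section~\ref{sec:tools} gives two lemmas on minimum dicuts. Section~\ref{sec:parity} realizes $R_{1,1}$ by dijoins and finds the unique removable one. Theorems~\ref{main} and~\ref{forbid} are proved in Section~\ref{sec:forbid}, Theorem~\ref{hard} in Section~\ref{sec:hard}, and Theorem~\ref{vc} in Section~\ref{sec:vc}. We do not settle the Replication Conjecture, the $\tau=2$ Conjecture or Woodall's conjecture. Section~\ref{sec:conj} explains how our examples relate to them.

\section{Operations on weighted digraphs}\label{sec:tools}

We write $uv$ for an arc from $u$ to $v$. Parallel arcs and directed cycles are allowed. Two observations will be used throughout. First, if adding the reverse of every arc in $J$ makes $D$ strongly connected, then $J$ is a dijoin. The second follows directly from the definition of a removable dijoin.

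\begin{RE}\label{count}
Suppose $\tau(D,w)=\tau$ and $J$ is removable. Then $J$ meets each dicut of weight $\tau$ exactly once, and each dicut of weight $\tau+1$ at most twice.
\end{RE}

\paragraph{Contraction.}
The following is the standard uncrossing argument along a minimum dicut.

\begin{LE}\label{splice}
Let $X$ be a shore of $D=(V,A)$, let $c\in\mathbb Z_+^A$, and put $k:=c(\delta^+(X))$. Obtain $D_1$ by shrinking $V-X$ to one vertex, and $D_2$ by shrinking $X$ to one vertex. Then $\tau(D,c)\geq k$ if and only if $\tau(D_1,c)\geq k$ and $\tau(D_2,c)\geq k$.
\end{LE}
\begin{proof}
{\bf ($\Rightarrow$)} Every dicut of $D_1$ or $D_2$ is a dicut of $D$.

{\bf ($\Leftarrow$)} Take a shore $U$ of $D$. If $U\cap X=\emptyset$, then $\delta^+(U)$ is a dicut of $D_2$. If $U\cup X=V$, then it is a dicut of $D_1$. Otherwise $U\cap X$ and $U\cup X$ are shores, and they define dicuts of $D_1$ and $D_2$, respectively. The function $Y\mapsto c(\delta^+(Y))-c(\delta^-(Y))$ is modular, and no arc enters any of the four sets. Hence
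\[
c(\delta^+(U))=c(\delta^+(U\cap X))+c(\delta^+(U\cup X))-c(\delta^+(X))\geq k+k-k=k,
\]
as required.
\end{proof}

\paragraph{Zigzags.}
Let $a=uv$ be an arc of $D$. To \emph{add a zigzag along $a$} is to add a new sink $x$, a new source $z$, and the three arcs $ux,zx,zv$. The arc $a$ is kept. This operation preserves planarity.

\begin{LE}\label{zigzag}
Let $D^+$ be obtained from $D=(V,A)$ by adding a zigzag along $a=uv$. Take $c\in\mathbb Z_+^A$ and an integer $k\geq c_a$. Let $c^+$ agree with $c$ on $A-\{a\}$, and set
\[
c^+_a:=0,\qquad c^+_{ux}:=c^+_{zv}:=c_a,\qquad c^+_{zx}:=k-c_a .
\]
Then $\tau(D^+,c^+)\geq k$ if and only if $\tau(D,c)\geq k$.
\end{LE}
\begin{proof}
{\bf ($\Rightarrow$)} Take a shore $U$ of $D$. If $v\in U$, then $u\in U$, and $U\cup\{x,z\}$ is a shore of $D^+$. If $v\notin U$, then $U$ itself is a shore of $D^+$. In both cases the new dicut has weight $c(\delta^+(U))$.

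{\bf ($\Leftarrow$)} Take a shore $U$ of $D^+$ and put $U_0:=U\cap V$. No arc of $D$ enters $U_0$. If $U_0=\emptyset$ then $U=\{z\}$, and if $U_0=V$ then $U=V\cup\{z\}$. Both of these dicuts have weight $k$.

Otherwise $U_0$ is a shore of $D$. Every arc of $D$ leaving $U_0$ also leaves $U$, so we only have to account for the weight of $a$ when $u\in U$ and $v\notin U$. If $x\notin U$, then $ux$ leaves $U$. If $x\in U$, then $z\in U$, so $zv$ leaves $U$. Either arc has weight $c_a$. Thus $c^+(\delta^+(U))\geq c(\delta^+(U_0))\geq k$.
\end{proof}

\section{The parity check as a digraph}\label{sec:parity}

In this section, we describe Schrijver's example~\cite{Schrijver} in coordinates suited to our purpose, and verify every property that we use. Fix $\tau\geq3$ and read all indices modulo $3$. The digraph $G$ has twelve vertices $s_i,t_i,p_i,q_i$, for $i\in\{0,1,2\}$. Its arcs and their weights $g$ are as follows:
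\[
\begin{array}{l|c}
\text{arcs} & \text{weight } g\\ \hline
m_i:=s_it_i & \tau-1\\
e_i:=p_it_i,\quad f_i:=s_iq_i & 1\\
s_{i+1}p_i,\quad p_it_{i+1},\quad s_{i-1}q_i,\quad q_it_{i-1} & 0
\end{array}
\]
The digraph is planar. Place $s_0,t_0,s_1,t_1,s_2,t_2$ on a circle in this order, and draw each $m_i$ along the circle. Put $p_i$ outside the circle, joined to the consecutive vertices $t_i,s_{i+1},t_{i+1}$. Put $q_i$ inside, joined to the consecutive vertices $s_{i-1},t_{i-1},s_i$.

\begin{LE}\label{dicuts}
Each of the following sets consists of the arcs of positive weight in some dicut of $G$:
\begin{enumerate}[(1)]
\item $\{m_i,f_i\}$ and $\{m_i,e_i\}$, of weight $\tau$,
\item $\{e_i,f_{i+1},m_{i+2}\}$, of weight $\tau+1$,
\item $\{m_0,m_1,m_2\}$.
\end{enumerate}
\end{LE}
\begin{proof}
{\bf (1)} The vertex $s_i$ is a source and $t_i$ is a sink.

{\bf (2)} Put $W:=\{s_i,t_i,t_{i-1},q_i,q_{i+1},p_{i-1}\}$. The out-neighbours of $s_i$ are $t_i,q_i,p_{i-1},q_{i+1}$. Those of $q_i$, $q_{i+1}$ and $p_{i-1}$ lie in $\{t_{i-1},t_i\}$. So no arc leaves $W$, and its complement is a shore. The arcs of positive weight entering $W$ are $e_i$, $f_{i+1}$ and $m_{i-1}=m_{i+2}$.

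{\bf (3)} Take the shore $\{s_0,s_1,s_2,q_0,q_1,q_2\}$.
\end{proof}

For $x=(x_0,x_1,x_2)\in\{0,1\}^3$, let
\[
K_x:=\{m_i:x_i=0\}\cup\{e_i,f_i:x_i=1\}.
\]

\begin{LE}\label{four}
$K_x$ is a dijoin of $G$ if and only if $x\in R_{1,1}$.
\end{LE}
\begin{proof}
{\bf ($\Rightarrow$)} If $x=(1,1,1)$, then $K_x$ misses the dicut in Lemma~\ref{dicuts}(3). If $x_{i+2}=1$ and $x_i=x_{i+1}=0$, then $K_x$ misses the dicut in Lemma~\ref{dicuts}(2).

{\bf ($\Leftarrow$)} Add the reverses of the arcs in $K_x$. Each $p_i$ and each $q_i$ has an in-neighbour among the sources of $G$ and an out-neighbour among its sinks. It therefore suffices to find a closed directed walk through all $s_i$ and $t_i$. For $x=\0$, concatenate the three walks $t_i,s_i,p_{i-1},t_{i-1}$. By rotational symmetry, the only other case is $x=(0,1,1)$, where we take
\[
s_0,\;q_1,\;s_1,\;q_2,\;s_2,\;p_1,\;t_1,\;p_1,\;t_2,\;p_2,\;t_0,\;s_0 .\qedhere
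\]
\end{proof}

\begin{LE}\label{unique}
We have $\tau(G,g)=\tau$, and $K_{\0}=\{m_0,m_1,m_2\}$ is the only removable dijoin of $(G,g)$.
\end{LE}
\begin{proof}
For each $i$, two of the three nonzero points of $R_{1,1}$ have $x_i=1$ and one has $x_i=0$. Hence
\begin{equation}\label{half}
g=\Bigl(\tau-\tfrac32\Bigr)\chi_{K_{\0}}+\tfrac12\sum_{x\in R_{1,1}-\{\0\}}\chi_{K_x}.
\end{equation}
The four sets are dijoins and the coefficients add up to $\tau$. So every dicut has weight at least $\tau$, and Lemma~\ref{dicuts}(1) gives equality. Since $\tau\geq3$, the coefficients in~\eqref{half} stay nonnegative after subtracting $\chi_{K_{\0}}$. Thus $K_{\0}$ is removable.

Now let $K$ be any removable dijoin. It has no arc of weight zero. By Remark~\ref{count} and Lemma~\ref{dicuts}(1), we have $K=K_x$ for some $x$, and $x\in R_{1,1}$ by Lemma~\ref{four}. If $x\neq\0$, then $x_i=x_{i+1}=1$ and $x_{i+2}=0$ for some $i$. But then $K$ contains $e_i$, $f_{i+1}$ and $m_{i+2}$, three arcs of a dicut of weight $\tau+1$. This contradicts Remark~\ref{count}.
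\end{proof}

Note the contrast for the arc $f_0$. The fractional packing~\eqref{half} uses its full weight, yet no removable dijoin contains it.

\section{Forbidding an arc}\label{sec:forbid}

In this section, we transfer this property of $f_0$ to an arc of an arbitrary digraph. Take a digraph $D$ and an arc $a=uv$. Let $D^a$ be the disjoint union of $D$ and $G$, together with two new vertices $r,z$ and four new arcs
\[
uq_0,\qquad s_0r,\qquad zv,\qquad zr .
\]
We call the first three of these the \emph{light} arcs. Each of
\begin{equation}\label{three}
\{uq_0,zr\},\qquad\{s_0r,zr\},\qquad\{zv,zr\}
\end{equation}
is a dicut of $D^a$. Their shores are $X:=V(D)\cup\{z\}$, the complement of $\{r\}$, and $\{z\}$, respectively.

Let $c$ and $d$ be nonnegative integer weights on $D$ and $G$ with $c_a=d_{f_0}=:\alpha$, and let $k\geq\alpha$ be an integer. Define weights $c*_kd$ on $D^a$ as follows:
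\begin{itemize}
\item the arcs $a$ and $f_0$ get weight $0$,
\item all other arcs of $D$ and $G$ keep their weights,
\item each light arc gets weight $\alpha$, and $zr$ gets weight $k-\alpha$.
\end{itemize}

\begin{LE}\label{glue}
$\tau(D^a,c*_kd)\geq k$ if and only if $\tau(D,c)\geq k$ and $\tau(G,d)\geq k$. Moreover, if $D$ is planar, then so is $D^a$.
\end{LE}
\begin{proof}
The dicut $\delta^+(X)$ has weight $k$. Shrinking the complement of $X$ gives $D$ with a zigzag along $a$. Shrinking $X$ gives $G$ with a zigzag along $f_0=s_0q_0$. In both cases the weights are those of Lemma~\ref{zigzag}. The first assertion now follows from Lemmas~\ref{splice} and~\ref{zigzag}.

If $D$ is planar, then both shrunken digraphs are planar, and in each of them the shrunken vertex has degree two. Draw each with this vertex on the outer face, delete the two vertices, and join up the two pairs of loose ends. After reflecting one drawing if necessary, this is a plane drawing of $D^a$.
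\end{proof}

We can now prove our first two results.

\begin{proof}[{\bf Proof of Theorem~\ref{forbid}}]
We use induction on $|F|$, the case $F=\emptyset$ being trivial. Take $a\in F$. Since $w_a=g_{f_0}=1$, we may define $w^a:=w*_\tau g$. The dicuts in~\eqref{three} have weight $\tau$, so Lemmas~\ref{unique} and~\ref{glue} give $\tau(D^a,w^a)=\tau$. The digraph $D^a$ has $14$ more vertices than $D$, and it is planar if $D$ is. It remains to prove the next two claims, and then to apply the induction hypothesis to $(D^a,w^a)$ and $F-\{a\}$.

\begin{claim}
If $(D,w)$ has a removable dijoin $J$ disjoint from $F$, then $(D^a,w^a)$ has a removable dijoin disjoint from $F-\{a\}$.
\end{claim}
\begin{cproof}
Put $J':=J\cup K_{\0}\cup\{zr\}$. As $a\notin J$ and $f_0\notin K_{\0}$, we have
\[
\chi_{J'}=\chi_J*_1\chi_{K_{\0}}\qquad\text{and}\qquad w^a-\chi_{J'}=(w-\chi_J)*_{\tau-1}(g-\chi_{K_{\0}}).
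\]
By Lemma~\ref{unique}, and Lemma~\ref{glue} with $k=1$ and $k=\tau-1$, the set $J'$ is a removable dijoin.
\end{cproof}

\begin{claim}
If $(D^a,w^a)$ has a removable dijoin $J'$ disjoint from $F-\{a\}$, then $(D,w)$ has a removable dijoin disjoint from $F$.
\end{claim}
\begin{cproof}
The arcs $a$ and $f_0$ have weight zero in $w^a$, so neither is in $J'$. By Remark~\ref{count}, the set $J'$ meets each dicut in~\eqref{three} exactly once. So either $J'$ contains $zr$ and no light arc, or it contains all light arcs and not $zr$.

Let $J$ and $K$ consist of the arcs of $J'$ in $D$ and in $G$, respectively. In the second case, also add $a$ to $J$ and $f_0$ to $K$. In both cases,
\[
\chi_{J'}=\chi_J*_1\chi_K\qquad\text{and}\qquad w^a-\chi_{J'}=(w-\chi_J)*_{\tau-1}(g-\chi_K).
\]
By Lemma~\ref{glue}, the set $J$ is a removable dijoin of $(D,w)$, and $K$ is a removable dijoin of $(G,g)$. Lemma~\ref{unique} gives $K=K_{\0}$, so $f_0\notin K$. Hence the first case holds, and $a\notin J$.
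\end{cproof}

This completes the induction. Each of the $|F|$ steps adds a fixed number of vertices and arcs, so the construction takes polynomial time.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Start with two vertices $u,v$ and $\tau$ parallel arcs from $u$ to $v$, each of weight one. Let $F$ be the set of all these arcs. Then $F$ is the only dicut, so no dijoin is disjoint from $F$. Theorem~\ref{forbid} yields a planar weighted digraph on $14\tau+2$ vertices with minimum dicut weight $\tau$ and no removable dijoin.
\end{proof}

\section{Finding a removable dijoin is hard}\label{sec:hard}

We reduce from the following problem, which is NP-complete~\cite{FHW}. Given a digraph $L$ and distinct vertices $x_1,y_1,x_2,y_2$, decide whether there are arc-disjoint directed paths from $x_1$ to $y_1$ and from $x_2$ to $y_2$. We first express directed cuts between two terminals as dicuts.

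\begin{LE}\label{paths}
Let $N$ be a digraph with distinct vertices $x,y$. One can construct in polynomial time a digraph $D$, and identify the arcs of $N$ with some of the arcs of $D$, so that the following holds. For every weight vector $c$ supported on these arcs,
\[
\tau(D,c)=\min\{c(\delta_N^+(W)): W\subseteq V(N),\ x\in W,\ y\notin W\}.
\]
\end{LE}
\begin{proof}
The vertices of $D$ are those of $N$ and one vertex $n_a$ for each arc $a$ of $N$. For $a=uv$, add an arc $n_av$, which we identify with $a$, and an arc $n_au$. Finally, add arcs from $x$ to all other vertices, and from all other vertices to $y$.

Every shore $U$ of $D$ contains $x$ and avoids $y$. If $a=uv$ leaves $U\cap V(N)$ in $N$, then $n_a\in U$, so $n_av$ leaves $U$ in $D$. This proves the inequality $\geq$.

For the reverse inequality, take $W$ as in the statement, and add to it every $n_a$ such that $a$ has an end in $W$. The result is a shore of $D$. The identified arcs leaving it are exactly those of $\delta_N^+(W)$.
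\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{hard}}]
A dicut of minimum weight can be found in polynomial time, so the problem is in NP.

Take an instance $L,x_1,y_1,x_2,y_2$. Obtain $N$ from $L$ by adding two vertices $x,y$, the arcs $xx_1,xx_2,y_1y,y_2y$, and $\tau-2$ parallel arcs $xy$. If $N$ does not have $\tau$ arc-disjoint directed $xy$-paths, then the answer is no, and we output the example from Theorem~\ref{main}.

Otherwise, let $D$ be given by Lemma~\ref{paths}. Let $w$ be $1$ on the arcs of $N$ and $0$ elsewhere, so that $\tau(D,w)=\tau$. Let $F$ consist of $xx_2$, $y_2y$ and the parallel arcs $xy$.

By Lemma~\ref{paths} and Menger's theorem, $(D,w)$ has a removable dijoin disjoint from $F$ if and only if $N$ has $\tau$ arc-disjoint directed $xy$-paths, one of which avoids $F$. Such paths use all arcs at $x$ and all arcs at $y$. The path avoiding $F$ starts with $xx_1$ and ends with $y_1y$, so the path starting with $xx_2$ ends with $y_2y$. Thus these $\tau$ paths exist if and only if $L$ has the two required paths. Applying Theorem~\ref{forbid} to $(D,w)$ and $F$ completes the reduction.
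\end{proof}

\section{Cube-ideal sets of small VC dimension}\label{sec:vc}

A generalized set covering inequality excludes exactly one subcube, whose fixed coordinates are the variables of the inequality. So a set $I$ of coordinates is not shattered by $S$ if and only if some valid inequality of this kind has $I$ as its set of variables.

The bound $(1-2/\lambda)n+1$ already fails for a vector space.

\begin{RE}
Let $S$ be the cut space of $K_{3,k}$, where $k\geq 3$. This graph has no $K_5$ minor, so $S$ is cube-ideal~\cite{BM}. The shattered sets are the forests. Hence $n=3k$, the connectivity is $4$, and the VC dimension is $k+2<\frac n2+1$.
\end{RE}

For large connectivity we use nonlinear sets. The \emph{localization} of $\mult(S)$ at $v\in\{0,1\}^n$ is the clutter of minimal sets of coordinates whose flipping takes $v$ into $S$. Abdi and Lee show that $\mult(S)$ is ideal if and only if every localization is ideal~\cite[Theorem 2.7]{AL}; the binary case is in~\cite{ACGL}. The next lemma is known (see~\cite{AC}), and we include the short proof.

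\begin{LE}\label{far}
Let $T_1,\ldots,T_N$ be proper subcubes of $\{0,1\}^n$ such that points in different subcubes differ in at least two coordinates. Then $S:=\{0,1\}^n-(T_1\cup\cdots\cup T_N)$ is cube-ideal. Moreover, every subcube disjoint from $S$ lies in a single $T_j$.
\end{LE}
\begin{proof}
The localization at a point of $S$ is trivial. Take $v\in T_j$, and let $I$ be the set of coordinates fixed by $T_j$. Every point of $S$ differs from $v$ somewhere in $I$. Flipping one coordinate in $I$ leaves $T_j$ and cannot reach another of the subcubes, so it gives a point of $S$. The members of the localization at $v$ are therefore the singletons in $I$, and this clutter is ideal.

For the second assertion, note that a subcube is connected in the hypercube graph, while no edge joins two different $T_j$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{vc}}]
First let $t=1$, so that $n=6m$. Let $I_1,\ldots,I_N$ be all sets of $5m$ coordinates. Then
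\[
N=\binom{6m}{m}\leq\left(\frac{6^6}{5^5}\right)^m<15^m .
\]
We choose vectors $u^j\in\{0,1\}^{I_j}$ one at a time, so that $u^i$ and $u^j$ differ in at least two coordinates of $I_i\cap I_j$ whenever $i<j$.

Suppose the earlier vectors are given, and pick $u^j$ uniformly at random. For $i<j$, put $\ell:=|I_i\cap I_j|$, so $\ell\geq 4m$. The requirement for $i$ fails with probability $(\ell+1)2^{-\ell}\leq(4m+1)16^{-m}$. Some requirement therefore fails with probability at most $(4m+1)(15/16)^m$. This number is below $0.7$ at $m=100$ and decreases thereafter. So a suitable $u^j$ exists.

Let $T_j$ be the subcube of points agreeing with $u^j$ on $I_j$, and let $S$ be the complement of the union of these subcubes. By Lemma~\ref{far}, the set $S$ is cube-ideal, and a set of coordinates fails to be shattered exactly when it contains some $I_j$. Thus the shattered sets are those of size at most $5m-1$. The connectivity is $5m$ and the VC dimension is $5m-1$.

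For general $t$, take the product of $t$ copies of $S$. It is cube-ideal~\cite[Lemma 2.3]{AL}. A set of coordinates is shattered by the product if and only if it has at most $5m-1$ coordinates in each copy. This gives the stated connectivity and VC dimension.
\end{proof}

For $\lambda\geq500$, both $1-2/\lambda$ and $1-H(1/\lambda)$ exceed $\frac56$. So Theorem~\ref{vc} refutes both proposed bounds, for arbitrarily large $n$. Together with the lower bound in~\cite{ACDD}, it places the limiting worst-case ratio between $\frac12$ and $\frac56$.

\section{The Replication and $\tau=2$ Conjectures}\label{sec:conj}

Theorem~\ref{main} shows that the $\tau=2$ Conjecture for dijoins cannot be proved by removing one dijoin from an arbitrary instance with $\tau\geq 3$. Any argument of that kind must use minimality. Our examples do not refute the $\tau=2$ Conjecture, or the Replication Conjecture, because they contain $G$. With all its positive weights lowered to one, $G$ has minimum dicut weight two but no two disjoint dijoins. Indeed, two such dijoins would be $K_x$ and $K_{\mathbf 1-x}$, and only one of these vectors lies in $R_{1,1}$. The examples also rely on arcs of weight zero, so they do not contradict Woodall's conjecture.

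Although no dijoin is removable, the examples fall short of an optimal packing by only one dijoin.

\begin{RE}
The weighted digraph in Theorem~\ref{main} has a packing of $\tau-1$ dijoins. For $j=1,\ldots,\tau-1$, take all arcs of weight $\tau-1$ together with the three light arcs attached to the $j$th copy of $G$. After the reverses of these arcs are added, each copy of $G$ is strongly connected, and the $j$th copy joins $u$ and $v$ in both directions. Every other copy, with its two extra vertices, lies on a directed walk from $u$ to $v$.
\end{RE}

Two weaker repairs of the Edmonds--Giles conjecture therefore remain open. Can $\tau(D,w)-1$ dijoins always be packed? And if $\tau(D,w)\geq4$, can $w$ always be split into two parts whose minimum dicut weights are positive and add up to $\tau(D,w)$? By Theorem~\ref{main}, one cannot insist that either part has minimum dicut weight one.

\end{document}
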